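# Estimating the Number of Spanning Trees Locally in Near-Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The *tree entropy* of a connected graph $G$ with $n$ nodes and $\tau(G)$ spanning trees is $h(G)=\frac1n\ln\tau(G)$. We study how to estimate it within absolute error $\varepsilon$ using degree and neighbor queries. Lyons and Oveis Gharan gave a local algorithm with $\widetilde O(\varepsilon^{-5}+\varepsilon^{-2}\log^2 n)$ queries, where $\widetilde O$ hides $\mathrm{polylog}(1/\varepsilon)$ factors. We show that the right exponent of $1/\varepsilon$ is $2$, for both queries and time:

- $O\big(\varepsilon^{-2}(\log^2 n+\log^4(1/\varepsilon))\big)$ queries and $O(\varepsilon^{-2}\log^2 n)+\widetilde O(\varepsilon^{-2})$ expected time suffice on every connected simple graph;
- $\Omega(\min\{n^2,\varepsilon^{-2}\})$ queries are necessary, and so are $\Omega(\varepsilon^{-2}\log^2 n)$ queries when $\varepsilon\ge n^{-0.49}$.

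The algorithm builds on the Adaptive Backward Push idea of Wei, Wen, and Yang, in which rough estimates decide where accurate pushes are made. Our rough estimates come from a spectral sparsifier of the explored subgraph.

## 1 Introduction

The number of spanning trees is a basic graph invariant, used in network reliability, statistical physics, and Gaussian graphical models. Although it is a global quantity, its normalized logarithm is determined approximately by the neighborhoods of random nodes [16]. It can therefore be estimated without reading the graph.

We determine the cost of doing so, up to logarithmic factors. This section states the problem, reviews the known bounds, and describes our motivations and results.

### 1.1 Problem Formulation

Let $G=(V,E)$ be a connected, simple, unweighted, undirected graph with $V=\{1,\dots,n\}$, $n\ge2$, and $m=|E|$. A *query* returns the degree $d(u)$ of a given node $u$, or its $i$-th neighbor. The algorithm knows $n$ and an upper bound $D$ on the average degree. One may always take $D=n$. Arithmetic on real numbers has unit cost.

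**Definition 1 (Tree Entropy Estimation).** Given $\varepsilon\in(0,\frac12]$, output $\hat h$ such that $|\hat h-h(G)|\le\varepsilon$ with probability at least $2/3$.

Equivalently, we want $\tau(G)$ within a factor $e^{\pm\varepsilon n}$. The median of $O(\log(1/\beta))$ runs reduces the failure probability to $\beta$.

### 1.2 Prior Complexity Bounds

**Lower Bounds.** We know of no published lower bound for this problem. The bound for estimating a mean [4] gives $\Omega(\min\{n,\varepsilon^{-2}\})$ by a routine reduction.

**Upper Bounds.** There are two kinds of algorithms.

- *Global algorithms* read the whole graph. The matrix-tree theorem gives $\tau(G)$ as a determinant. Durfee, Peebles, Peng, and Rao [8] compute a $(1\pm\eta)$-approximation in time $n^2\eta^{-2}$, up to logarithmic factors. Later work improved this [7], and Li and Yang [15] recently brought the dependence on the graph size down to about $m+n^{3/2}$.
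- *Local algorithms* use Lyons's expansion of $h(G)$ in return probabilities [16]. Lyons and Oveis Gharan [18] showed that walks of length $O(\varepsilon^{-3})$ suffice. They obtained $\widetilde O(\varepsilon^{-5}+\varepsilon^{-2}\log^2n)$ queries, which is the best local bound we are aware of.

### 1.3 Motivations

These bounds place the exponent of $1/\varepsilon$ between $2$ and $5$. The gap matters because the local bound exceeds $n$ as soon as $\varepsilon<n^{-1/5}$. Local tree counting has also been used as a subroutine for estimating effective resistances [19].

Long walks are a real obstacle. A walk can take order $N^3$ steps to see $N$ distinct nodes [2], and bottlenecks around sets of $N\approx1/\varepsilon$ nodes can change $h(G)$ by $\varepsilon$. To reach time $\widetilde O(\varepsilon^{-2})$, we have to explore such regions faster than a random walk does.

### 1.4 Our Results

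**Improved Upper Bounds.** Our algorithm makes $O\big(\varepsilon^{-2}(\log^2(D+3)+\log^4(1/\varepsilon))\big)$ queries. Its expected time is $O(\varepsilon^{-2}\log^2(D+3))+\widetilde O(\varepsilon^{-2})$ (Theorems 10 and 11). It needs no assumption on expansion or maximum degree.

**Matching Lower Bounds.** Every algorithm needs $\Omega(\min\{n^2,\varepsilon^{-2}\})$ queries, and $\Omega(\varepsilon^{-2}\log^2n)$ queries if $\varepsilon\ge n^{-0.49}$ (Theorem 13). Both bounds hold even if the algorithm may also test whether two nodes are adjacent.

Reading the whole graph takes $O(n^2)$ queries, so the query complexity is now known up to logarithmic factors for all small $\varepsilon$. It is $\Theta(\varepsilon^{-2}\log^2n)$ when $\varepsilon\ge\exp(-O(\sqrt{\log n}))$. We do not know whether the factor $\log^4(1/\varepsilon)$ can be reduced.

| | Queries | Time |
|---|---|---|
| Lyons and Oveis Gharan [18] | $\widetilde O(\varepsilon^{-5}+\varepsilon^{-2}\log^2n)$ | same |
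| **Ours** | $O(\varepsilon^{-2}\log^2n+\varepsilon^{-2}\log^4\frac1\varepsilon)$ | $O(\varepsilon^{-2}\log^2n)+\widetilde O(\varepsilon^{-2})$ |
| Lower bound, all small $\varepsilon$ | $\Omega(\min\{n^2,\varepsilon^{-2}\})$ | same |
| Lower bound, $\varepsilon\ge n^{-0.49}$ | $\Omega(\varepsilon^{-2}\log^2n)$ | same |

*Table 1: Complexity of tree entropy estimation on general graphs.*

**Remark.** The algorithm of [18] uses random-neighbor queries. Ours reads only adjacency lists of length $\widetilde O(1/\varepsilon)$. By coupon collecting, it also works in that model, with one more factor of $\log(1/\varepsilon)$ in the expected cost.

**Paper Organization.** Section 2 covers related work, and Section 3 collects tools. Section 4 presents the algorithm, which Section 5 analyzes. Section 6 proves the lower bounds. Appendix A contains the deferred proofs.

## 2 Other Related Work

Backward Push [1] approximates the random-walk probabilities from all nodes to one target. Its invariant allows it to be combined with sampling [13]. Wei, Wen, and Yang [23] used this combination for single-source Personalized PageRank (PPR). They first compute rough estimates, then push accurately only for the nodes that these estimates single out. The cost is controlled because the probabilities sum to one. This is the idea we carry over, although we do not call their algorithm.

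Recent work reduces the dependence of local push on the teleportation probability [14, 24, 25, 26]. The closest to ours is the active-set method of Wei and Yang [24], which replaces infinitely many pushes on a set by one linear solve. We use the same device. Li, Xu, Yang, and Zhou [14] obtain time almost linear in the inverse error, assuming idealized solves. These results concern degree-normalized PPR error. We need absolute error on a diagonal entry, at a cost independent of the degrees.

Several other ingredients are known:

- The matrix $Q_\lambda$ below is the forest matrix [6]. Lemma 6 is a finite, quantitative version of a resolvent formula of Lyons [17].
- Growing a set by sampling its exit distribution resembles internal diffusion limited aggregation [12].
- Averaging differences between accuracy levels is multilevel Monte Carlo [10]. Random exploration depths appear in [5].
- Our sparsifier is maintained by the logarithmic method [3].
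- The edge switches in Section 6 are a standard lower-bound gadget (see [9]).

## 3 Notations and Tools

### 3.1 Notations

Let $L$ be the Laplacian of $G$ and $e_v$ the indicator vector of $v$. We write $t\sim u$ for adjacent nodes. For $\lambda>0$, define
$$M=L+\lambda I,\qquad Q_\lambda=\lambda M^{-1},\qquad g_\lambda(v)=Q_\lambda(v,v)-\frac{\lambda}{d(v)+\lambda}.$$

For $A\subseteq V$, let $M_A$ be the principal submatrix of $M$ on $A$. It is strictly diagonally dominant with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. Vectors and matrices indexed by subsets are extended by zeros.

The matrix $Q_\lambda$ is symmetric and stochastic. It is a variant of PPR in which a walk at $u$ stops with probability $\lambda/(d(u)+\lambda)$. When $v$ and $\lambda$ are fixed, we write $q=Q_\lambda e_v$. Thus $q\ge0$ and $\sum_uq(u)=1$.

For a random variable $X$, we write $\|X\|_2=(\mathbb E X^2)^{1/2}$.

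### 3.2 Backward Push

Fix a target $v$. Backward Push keeps a *reserve* $p$ and a *residue* $r=e_v-Mp$, starting from $p=0$. A push at $u$ adds $r(u)/(d(u)+\lambda)$ to $p(u)$ and to the residue of each neighbor, and clears $r(u)$. Pushing to exhaustion on a set $A\ni v$ gives
$$p_A=M_A^{-1}e_v,\qquad r_A=e_v-Mp_A.$$
We measure the remaining error by
$$\operatorname{gap}(A)=q(v)-\lambda p_A(v).$$
In particular, $\operatorname{gap}(\{v\})=g_\lambda(v)$.

**Lemma 2.** Let $v\in A\subseteq B$.

1. The residue $r_A$ vanishes on $A$, and $r_A(u)=\sum_{t\in A,\,t\sim u}p_A(t)\ge0$ for $u\notin A$. Also, $\|r_A\|_1\le1$.
2. We have $q=\lambda p_A+\lambda M^{-1}r_A$ and $\operatorname{gap}(A)=\lambda\,r_A^\top M^{-1}r_A\ge0$.
3. We have $\operatorname{gap}(B)=\operatorname{gap}(A)-\lambda\,r_A^\top M_B^{-1}r_A\le\operatorname{gap}(A)$.

The proof is in Appendix A.

### 3.3 Sparsifiers and Solvers

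Fix $\delta=1/17$. A *sparsifier* of a graph $F$ is a reweighted subgraph $H$ whose Laplacian satisfies $(1-\delta)L_F\preceq L_H\preceq(1+\delta)L_F$. We use two published results.

**Fact 3 ([20, 21]).** Let $F$ have $k$ nodes and $\ell$ edges, and let $\beta\in(0,\frac12)$. In expected time $(k+\ell)\,\mathrm{polylog}(k/\beta)$, one can compute a reweighted subgraph with $k\,\mathrm{polylog}(k/\beta)$ edges that is a sparsifier of $F$ with probability at least $1-\beta$.

**Fact 4 ([11, 22]).** Let $S$ be a positive definite, symmetric, diagonally dominant $k\times k$ matrix with $\ell$ nonzeros. Given $b$ and $\xi,\beta\in(0,\frac12)$, in expected time $\ell\,\mathrm{polylog}(k/(\xi\beta))$ one can compute $\hat x$ such that $\|\hat x-S^{-1}b\|_S\le\xi\|S^{-1}b\|_S$ with probability at least $1-\beta$. Here $\|x\|_S^2=x^\top Sx$.

## 4 Our Algorithm for Tree Entropy Estimation

### 4.1 High-Level Ideas

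The tree entropy is essentially the average log-degree minus an integral of the average of $g_\lambda(v)$. Suppose that we can approximate $g_\lambda(v)$ within $O(1/N)$ in time about $N^2$. The correction from depth $N/2$ to depth $N$ then has variance $O(1/N^2)$, so about $1/(\varepsilon N)^2$ samples of it suffice. Every depth then costs about $\varepsilon^{-2}$ in total.

Since $q$ sums to one, at most $N$ nodes have $q(u)>1/N$. Moreover, every such node other than $v$ has degree below $N$. The nodes that matter therefore have at most $N^2$ incident edges, and one linear solve on them is affordable.

The difficulty is finding these nodes. They may be discovered only one at a time, and a new solve after each discovery would cost about $N^3$ in total.

**Adaptive Backward Push.** Following [23], we use rough estimates to choose the nodes and accurate pushes to evaluate them. We replace the explored subgraph by a sparsifier with about $N$ edges, compute the residues there, and sample the next node from them.

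These rough residues need not approximate the true ones entry by entry. We prove that the sampled node nevertheless has, in expectation, a $q$-value nearly as large as the current gap. The total $q$-mass is one, so the gap must fall quickly.

### 4.2 Techniques

**Three-Phase Framework.** For each sampled target, Phases I and II alternate as the depth doubles.

- (I) Sample from rough residues to enlarge the candidate set.
- (II) Push accurately on the candidate set.
- (III) Average the resulting corrections over random targets, values of $\lambda$, and depths.

**Identifying Candidate Nodes.** Let $A$ be the set on which we last pushed accurately, and let $B\supseteq A$ be the current candidate set. Given a sparsifier $H$ of the induced subgraph $G[B]$, put
$$\widetilde M=M+L_H-L_{G[B]}.$$
This is $\lambda I$ plus the Laplacian of the graph obtained by replacing $G[B]$ with $H$. If $o_B(t)$ counts the neighbors of $t$ outside $B$, then $\widetilde M_B=L_H+\operatorname{diag}(o_B+\lambda)$. Define the *rough correction* and the *rough residue* by
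$$\tilde c=\widetilde M_B^{-1}r_A,\qquad \tilde r=r_A-\widetilde M\tilde c. \tag{1}$$

Then $\tilde c\ge0$, the vector $\tilde r$ vanishes on $B$, and
$$\tilde r(u)=\sum_{t\in B,\ t\sim u}(p_A+\tilde c)(t)\qquad\text{for }u\notin B. \tag{2}$$
Since $\mathbf 1^\top\widetilde M=\lambda\mathbf 1^\top$, we also have $\|\tilde r\|_1=\|r_A\|_1-\lambda\|\tilde c\|_1\le1$. Thus $\tilde r$ is a sub-probability distribution on the nodes outside $B$.

We apply the sparsifier only to the residue $r_A$. Its error is then proportional to $\operatorname{gap}(A)$, which is why a constant $\delta$ suffices at every depth.

**Estimation Formula.** Set
$$\lambda_0=\frac{\varepsilon^2}{256},\qquad \lambda_1=\frac8\varepsilon,\qquad W=\ln\frac{\lambda_1}{\lambda_0},\qquad J=\Big\lceil\log_2\frac{16W}{\varepsilon}\Big\rceil .$$
Both $W$ and $J$ are $O(\log(1/\varepsilon))$. A *random target* is a pair $(v,\lambda)$, where $v$ is uniform in $V$ and, independently, $\ln\lambda$ is uniform in $[\ln\lambda_0,\ln\lambda_1]$. We estimate
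$$h^*=\mathbb E\ln\big(d(v)+\lambda_0\big)-W\cdot\mathbb E\,g_\lambda(v)-\frac{\ln(n\lambda_0)}{n}. \tag{3}$$

### 4.3 Main Algorithm

Algorithm 1 carries out Phases I and II for one target. Algorithm 2 carries out Phase III. All calls use independent randomness.

**Algorithm 1:** $\texttt{AdaptivePush}(v,\lambda,j)$

1. Set $A_0\gets\{v\}$, $p_{A_0}\gets e_v/(d(v)+\lambda)$, and $\hat g_0\gets0$.
2. For $i=1,\dots,j$:
   1. Set $N\gets2^i$, $A\gets A_{i-1}$, and $B\gets A$.
   2. *(Phase I)* If $d(v)\le N$, read the list of $v$ and repeat $N$ times:
      - take a sparsifier $H$ of $G[B]$ and compute $\tilde c$ by (1);
      - draw a node $u$ with probability $\tilde r(u)$, or no node with the remaining probability;
      - if a node $u$ is drawn and $d(u)\le N$, read its list and add it to $B$.
   3. *(Phase II)* Set $A_i\gets B$, compute $p_{A_i}$, and set $\hat g_i\gets\lambda p_{A_i}(v)-\lambda/(d(v)+\lambda)$.
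3. Return $\hat g_j-\hat g_{j-1}$.

**Algorithm 2:** Tree entropy estimation

1. Let $Y_0$ be the average of $\ln(d(v)+\lambda_0)$ over $n_0=\lceil1000\ln^2(D+3)/\varepsilon^2\rceil$ uniform nodes $v$.
2. For $j=1,\dots,J$, let $Y_j$ be the average of $W\cdot\texttt{AdaptivePush}(v,\lambda,j)$ over $n_j=\lceil64000\,JW^2/(4^j\varepsilon^2)\rceil$ random targets.
3. Return $\hat h=Y_0-\sum_{j=1}^JY_j-\ln(n\lambda_0)/n$.

A run is *ideal* if all solves are exact and every $H$ is a valid sparsifier. The choice of $H$ may depend on everything before the draw that uses it. We analyze ideal runs first and treat the implementation in Lemma 9.

## 5 Analyses for Tree Entropy Estimation

We first show that nodes of large degree can be ignored.

**Lemma 5.** For $u\ne v$, we have $q(u)\le1/(d(u)+\lambda)$. Also, $0\le g_\lambda(v)\le1/(d(v)+\lambda)$.

*Proof.* Row $u$ of $Mq=\lambda e_v$ reads
$$(d(u)+\lambda)\,q(u)=\lambda e_v(u)+\sum_{t\sim u}q(t).$$
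The last sum lies in $[0,1]$ because $G$ is simple. Apply this with $u\neq v$ and with $u=v$. ∎

The next lemma justifies formula (3). Its proof is in Appendix A.

**Lemma 6.** $|h^*-h(G)|\le\varepsilon/4$.

### Correctness Analysis

The key lemma says that a node drawn from the rough residue is valuable in the true graph.

**Lemma 7.** Let $v\in A\subseteq B$, let $H$ be any sparsifier of $G[B]$, and define $\tilde r$ by (1). Then
$$\sum_u\tilde r(u)\,q(u)\ \ge\ \operatorname{gap}(B)-\tfrac18\operatorname{gap}(A).$$

*Proof.* Write $r=r_A$, $z=M^{-1}r$, and $R=L_H-L_{G[B]}$. Put
$$\gamma=r^\top z=z^\top Mz,\qquad \sigma=r^\top M_B^{-1}r.$$
By Lemma 2, $\lambda\gamma=\operatorname{gap}(A)$ and $\lambda(\gamma-\sigma)=\operatorname{gap}(B)\ge0$. In particular, $\sigma\le\gamma$.

The same lemma gives $q=\lambda z$ outside $A$. As $\tilde r$ vanishes on $B$, the sum in the statement equals $\lambda z^\top\tilde r$. By (1) and $Mz=r$,
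$$z^\top\tilde r=\gamma-r^\top\tilde c-z^\top R\,\tilde c. \tag{4}$$

Since $L_{G[B]}\preceq M$, we have $-\delta M\preceq R\preceq\delta M$. Hence $\widetilde M_B\succeq(1-\delta)M_B$, and
$$r^\top\tilde c=r^\top\widetilde M_B^{-1}r\le\frac{\sigma}{1-\delta}\le\sigma+\frac{\delta\gamma}{1-\delta}.$$
It also follows that
$$\tilde c^\top M\tilde c\le\frac{\tilde c^\top\widetilde M\tilde c}{1-\delta}=\frac{r^\top\tilde c}{1-\delta}\le\frac{\gamma}{(1-\delta)^2}.$$
The matrix $M^{-1/2}RM^{-1/2}$ has norm at most $\delta$, so
$$|z^\top R\,\tilde c|\le\delta\,\|z\|_M\,\|\tilde c\|_M\le\frac{\delta\gamma}{1-\delta}.$$
Substituting into (4) gives $z^\top\tilde r\ge\gamma-\sigma-\frac{2\delta}{1-\delta}\gamma=\gamma-\sigma-\gamma/8$. Multiplying by $\lambda$ proves the lemma. ∎

We now charge these gains to the total mass of $q$.

**Lemma 8.** For every $v$ and $\lambda$, an ideal run of Algorithm 1 satisfies, for $0\le i\le j$,
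$$\hat g_i=g_\lambda(v)-\operatorname{gap}(A_i)\qquad\text{and}\qquad\|\operatorname{gap}(A_i)\|_2\le4\cdot2^{-i}.$$

*Proof.* The identity follows from the definitions. We prove the bound by induction on $i$. The case $i=0$ follows from Lemma 5.

Let $i\ge1$ and $N=2^i$. If $d(v)>N$, then $A_i=\{v\}$, and Lemma 5 gives $\operatorname{gap}(A_i)\le1/N$. So assume $d(v)\le N$.

For $1\le k\le N$, let $X_k=q(u)$ if round $k$ of Phase I adds a node $u$, and let $X_k=0$ otherwise. The added nodes are distinct, so $\sum_kX_k\le1$. Let $\mu_k\ge0$ be the conditional expectation of $X_k$ given everything before the $k$-th draw.

Every node that can be drawn differs from $v$. By Lemma 5, the nodes of degree above $N$ contribute at most $1/N$ to $\sum_u\tilde r(u)q(u)$. The current set $B$ is contained in $A_i$, so Lemmas 7 and 2 give
$$\mu_k\ge\operatorname{gap}(A_i)-\tfrac18\operatorname{gap}(A_{i-1})-\tfrac1N$$
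for every outcome of the run. Summing over $k$ and writing $S=\sum_k\mu_k$, we obtain
$$\operatorname{gap}(A_i)\le\tfrac18\operatorname{gap}(A_{i-1})+\frac{1+S}{N}. \tag{5}$$

For $\ell\ge k$, the value $\mu_k$ is determined before the $\ell$-th draw, so $\mathbb E[\mu_k\mu_\ell]=\mathbb E[\mu_kX_\ell]$. Therefore
$$\mathbb E S^2\le2\sum_k\mathbb E\Big[\mu_k\sum_{\ell\ge k}X_\ell\Big]\le2\sum_k\mathbb E\mu_k=2\,\mathbb E\sum_kX_k\le2.$$
Taking norms in (5) and using the induction hypothesis yields
$$\|\operatorname{gap}(A_i)\|_2\le\frac18\cdot\frac8N+\frac{1+\sqrt2}{N}\le\frac4N.\qquad∎$$

The following lemma connects ideal runs to the implementation. We prove it in the complexity analysis.

**Lemma 9.** Fix any constant $C$, and let $j\le J$ and $\lambda\in[\lambda_0,\lambda_1]$. Algorithm 1 can be implemented with $O(4^j)$ queries and $\widetilde O(4^j)$ expected time. The implementation can be coupled with an ideal run so that, with probability at least $1-\varepsilon^C$, the two outputs differ by at most $\varepsilon^C$.

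**Theorem 10.** Algorithm 2 outputs $\hat h$ with $|\hat h-h(G)|\le\varepsilon$ with probability at least $0.9$.

*Proof.* Suppose first that all runs are ideal. The distribution of $\hat g_i$ does not depend on the depth $j\ge i$ of the call. The expectations therefore telescope:
$$\sum_{j=1}^J\mathbb EY_j=W\,\mathbb E\hat g_J=W\,\mathbb Eg_\lambda(v)-W\,\mathbb E\operatorname{gap}(A_J).$$
By Lemma 8, $|\mathbb E\hat h-h^*|\le4W2^{-J}\le\varepsilon/4$.

Next we bound the variance. Lemmas 2 and 8 give $0\le\hat g_j-\hat g_{j-1}\le\operatorname{gap}(A_{j-1})$. Hence, for $j\ge1$,
$$\operatorname{Var}Y_j\le\frac{64W^2}{4^jn_j}\le\frac{\varepsilon^2}{1000J}.$$
The function $\ln^2(x+3)$ is increasing and concave for $x\ge0$. By Jensen's inequality, $\mathbb E\ln^2(d(v)+\lambda_0)\le\ln^2(D+3)$, so $\operatorname{Var}Y_0\le\varepsilon^2/1000$.

Thus $\operatorname{Var}\hat h\le\varepsilon^2/500$. By Chebyshev's inequality, $|\hat h-\mathbb E\hat h|\le\varepsilon/4$ except with probability $0.032$. Together with Lemma 6, this bounds the ideal error by $3\varepsilon/4$.

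Finally, there are only $\mathrm{poly}(1/\varepsilon)$ calls to Algorithm 1. For a large enough $C$ in Lemma 9, all couplings succeed with probability at least $0.95$. The implemented output then differs from the ideal one by at most $JW\varepsilon^C\le\varepsilon/4$. ∎

### Complexity Analysis

*Proof of Lemma 9.* Put $N=2^j$.

**Queries.** There are fewer than $2N$ draws in total. Each costs one degree query and at most $N$ neighbor queries. The list of $v$ is read only if it has length at most $N$. This gives $O(N^2)$ queries, and $|B|\le2N$ throughout.

**Maintaining the sparsifier.** Number the nodes $u_0=v,u_1,u_2,\dots$ in order of insertion. Let $E_k$ be the set of edges from $u_k$ to earlier nodes. After inserting $u_k$, let $2^a$ be the largest power of two dividing $k$. Apply Fact 3, with fresh randomness, to the block
$$E_{k-2^a+1}\cup\dots\cup E_k.$$

By the binary expansion of $k$, the edge set of $G[B]$ is a disjoint union of $O(\log N)$ stored blocks. We take $H$ to be the union of their sparsifiers. It has $\widetilde O(N)$ edges, and it is a sparsifier of $G[B]$ whenever the individual calls succeed. Each block is fixed before its own random bits are drawn, so the adaptive choice of nodes does not affect Fact 3.

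There are $O(N)$ blocks, and each of the $O(N^2)$ edges belongs to $O(\log N)$ of them. The total time for sparsification is $\widetilde O(N^2)$.

**Solving and drawing.** We keep $B$ in a search tree. When a node $u$ is inserted, one scan of its list updates the counts $o_B$ and computes $r_A(u)$. Each round of Phase I solves a system with $\widetilde O(N)$ nonzeros by Fact 4.

To draw from $\tilde r$, choose $t\in B$ with probability $(p_A+\tilde c)(t)\,o_B(t)$. Then choose a uniform neighbor of $t$ outside $B$ from its stored list. By (2), this gives the required distribution. A round therefore takes $\widetilde O(N)$ time.

Each of the $j$ executions of Phase II solves one system with $O(N^2)$ nonzeros. The total time is $\widetilde O(N^2)$.

**Precision.** Use $\xi=\beta=\varepsilon^{C'}$ in Facts 3 and 4, for a large constant $C'$. Compare the implementation with the ideal run that uses the same block sparsifiers, replacing any invalid one by the block itself.

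Every matrix that we solve is at least $\lambda I$. A successful solve with right-hand side $b$ thus has Euclidean error at most $\xi\|b\|_2/\lambda$. The exact right-hand sides have norm at most one, and $N$, $\lambda$, and $1/\lambda$ are at most $\mathrm{poly}(1/\varepsilon)$. As long as both runs have the same sets and sparsifiers, the computed $p_A$, $r_A|_B$, $\tilde c$, and drawing probabilities are therefore within $\xi\cdot\mathrm{poly}(1/\varepsilon)$ of their ideal values in $\ell_1$.

We set negative probabilities to zero and rescale if their sum exceeds one. This preserves the error bound, so each draw can be coupled except with probability $\xi\cdot\mathrm{poly}(1/\varepsilon)$. A union bound over the $O(N)$ draws and subroutine calls completes the proof. ∎

**Theorem 11.** Algorithm 2 makes $O\big(\varepsilon^{-2}(\log^2(D+3)+\log^4(1/\varepsilon))\big)$ queries. Its expected running time is $O(\varepsilon^{-2}\log^2(D+3))+\widetilde O(\varepsilon^{-2})$.

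*Proof.* Computing $Y_0$ takes $O(n_0)$ queries and time. By Lemma 9, the number of remaining queries is at most a constant times
$$\sum_{j=1}^Jn_j4^j=O\Big(\frac{J^2W^2}{\varepsilon^2}+4^J\Big)=O\Big(\frac{\log^4(1/\varepsilon)}{\varepsilon^2}\Big).$$
The expected time exceeds this sum by at most a $\mathrm{polylog}(1/\varepsilon)$ factor. ∎

## 6 Lower Bounds

Both lower bounds reduce from the following counting problem. There are $b$ groups of $K$ cells, and each group contains at most one marked cell. A *probe* reveals whether a given cell is marked.

**Lemma 12.** There are constants $\kappa>0$ and $b_0$ such that the following holds for all $b\ge b_0$ and $K\ge1$. Estimating the number of marks within $\kappa\sqrt b$, with probability at least $2/3$, requires more than $bK/100$ probes.

The proof is in Appendix A.

**Theorem 13.** There is a constant $\varepsilon_0>0$ such that the following bounds hold for $\varepsilon\le\varepsilon_0$, even if adjacency tests are allowed.

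1. For every integer $D$ with $4\le D\le n/b_0$, tree entropy estimation on graphs of average degree at most $D$ requires $\Omega(\min\{n/D,\ \varepsilon^{-2}\log^2D\})$ queries.
2. For $n\ge20b_0$, tree entropy estimation on general graphs requires $\Omega(\min\{n^2,\varepsilon^{-2}\})$ queries.

In particular, for large $n$ and $\varepsilon\ge n^{-0.49}$, taking $D=\lceil n^{0.01}\rceil$ gives $\Omega(\varepsilon^{-2}\log^2n)$.

*Proof.* Both constructions join connected *pieces* in a chain by bridges between fixed nodes. Leftover nodes form a pendant path. Then $\tau(G)$ is the product of the tree counts of the pieces.

*Part 1.* Let $P=\lfloor n/D\rfloor$ and
$$b=\Big\lfloor\min\Big\{P,\ \Big(\frac{\kappa\ln D}{8\varepsilon}\Big)^2\Big\}\Big\rfloor .$$
For small $\varepsilon_0$, we have $b\ge b_0$. Take $K=1$, and assign $\ell=\lfloor P/b\rfloor\ge n/(4Db)$ pieces of $D$ nodes to each group. These pieces are cliques if the group is marked, and paths otherwise.

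The average degree is at most $D$, and one probe answers any query. By Cayley's formula, each mark adds $\ell(D-2)\ln D\ge n\ln D/(8b)$ to $\ln\tau(G)$. An estimate of $h(G)$ within $\varepsilon$ thus gives the number of marks within $8\varepsilon b/\ln D\le\kappa\sqrt b$. Lemma 12 gives the bound $\Omega(b)$.

*Part 2.* Let $b=\max\{b_0,\lceil(2\varepsilon n/\kappa)^2\rceil\}$. If $b>n/20$, then $\varepsilon^{-2}=O(n)$, and Part 1 with $D=4$ suffices. Otherwise, let $k=\lfloor n/(2b)\rfloor\ge10$.

Each group has one piece. It consists of cliques on $x_1,\dots,x_k$ and $y_1,\dots,y_k$, joined by the edge $x_1y_1$. The cells are the pairs $\{i,j\}\subseteq\{2,\dots,k\}$, so $K=\binom{k-1}2$. If $\{i,j\}$ is marked, we replace $x_ix_j$ and $y_iy_j$ by $x_iy_j$ and $x_jy_i$. The new edges take the list positions of the old ones. Degrees do not change, and each neighbor query or adjacency test depends on at most one cell.

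An unmarked piece has $\tau_0=k^{2(k-2)}$ spanning trees. All marked pieces are isomorphic, with some number $\tau_1$ of spanning trees. A clique minus an edge has $(1-2/k)k^{k-2}$ spanning trees. Counting the trees that use exactly one of the three crossing edges gives
$$\tau_1\ge3(1-2/k)^2\,\tau_0\ge1.92\,\tau_0.$$

Every mark therefore adds the same known amount, greater than $1/2$, to $\ln\tau(G)$. An estimate of $h(G)$ within $\varepsilon$ gives the number of marks within $2\varepsilon n\le\kappa\sqrt b$. By Lemma 12, the number of queries is $\Omega(bk^2)=\Omega(n^2/b)=\Omega(\min\{n^2,\varepsilon^{-2}\})$. ∎

## Appendix A. Deferred Proofs

*Proof of Lemma 2.* The support and formula for $r_A$ follow from its definition, and $p_A\ge0$. Since $\mathbf 1^\top M=\lambda\mathbf 1^\top$, we have $\|r_A\|_1=1-\lambda\|p_A\|_1\le1$. This proves Part 1.

Multiplying $e_v=Mp_A+r_A$ by $\lambda M^{-1}$ gives the formula for $q$. The vectors $p_A$ and $r_A$ have disjoint supports, so
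$$\operatorname{gap}(A)=\lambda e_v^\top M^{-1}r_A=\lambda(Mp_A+r_A)^\top M^{-1}r_A=\lambda r_A^\top M^{-1}r_A.$$
This proves Part 2.

For Part 3, let $c=p_B-p_A$. It is supported on $B$, and $Mc=r_A-r_B$. Hence $c=M_B^{-1}r_A$, and $Mc$ vanishes on $A$. It follows that
$$c(v)=(Mp_A+r_A)^\top c=r_A^\top M_B^{-1}r_A\ge0.$$
Finally, $\operatorname{gap}(A)-\operatorname{gap}(B)=\lambda c(v)$. ∎

*Proof of Lemma 6.* We first show that, for all $v$ and $\lambda$,
$$0\le Q_\lambda(v,v)-\tfrac1n\le\sqrt\lambda. \tag{6}$$

Let $x=q-\frac1n\mathbf 1$ and $a=x(v)$. Then $x\perp\mathbf 1$ and $Mx=\lambda(e_v-\frac1n\mathbf 1)$. Hence $x^\top Mx=\lambda a$, and $a\ge0$.

Since $G$ is connected and $x$ has mean zero, there is a simple path $v=v_0,\dots,v_k$ with $x(v_k)\le0$. Put $z_i=\max\{x(v_i),0\}$. The Cauchy–Schwarz and AM–GM inequalities give
$$a^2=\sum_{i<k}(z_i-z_{i+1})(z_i+z_{i+1})\le2\sqrt{x^\top Lx\cdot x^\top x}\le\frac{x^\top Lx+\lambda x^\top x}{\sqrt\lambda}=\sqrt\lambda\,a.$$
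This proves (6).

Let $0=\nu_1<\nu_2\le\dots\le\nu_n$ be the eigenvalues of $L$. The matrix-tree theorem gives $\prod_{i\ge2}\nu_i=n\tau(G)$. Therefore
$$\ln\det(L+\lambda_0I)=\ln\tau(G)+\ln(n\lambda_0)+T_0,\qquad T_0=\sum_{i\ge2}\ln\Big(1+\frac{\lambda_0}{\nu_i}\Big). \tag{7}$$
By (6),
$$0\le T_0=\int_0^{\lambda_0}(\operatorname{tr}Q_\lambda-1)\frac{d\lambda}{\lambda}\le2n\sqrt{\lambda_0}=\frac{\varepsilon n}{8}.$$

Now let $F(\lambda)=\ln\det(L+\lambda I)-\sum_v\ln(d(v)+\lambda)$. We have $F'(\lambda)=\sum_vg_\lambda(v)/\lambda$, and $F(\lambda)\to0$ as $\lambda\to\infty$. Thus
$$F(\lambda_0)=-nW\,\mathbb Eg_\lambda(v)-T_1,\qquad T_1=\int_{\lambda_1}^\infty\sum_vg_\lambda(v)\frac{d\lambda}{\lambda}. \tag{8}$$
Lemma 5 gives $0\le T_1\le n/\lambda_1=\varepsilon n/8$. Combining (3), (7), and (8), we get $h^*-h(G)=(T_0+T_1)/n\in[0,\varepsilon/4]$. ∎

*Proof of Lemma 12.* Independently for each group, place a mark with probability $1/2$, in a uniform cell. By Yao's principle, it suffices to consider a deterministic algorithm that makes at most $bK/100$ distinct probes.

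Call a group *open* if fewer than $K/2$ of its cells have been probed and no mark has been found in it. Given the transcript, the groups are independent. An open group with $j$ probed cells contains a mark with probability
$$\frac{K-j}{2K-j}\in\Big[\frac13,\frac12\Big].$$
The next probe in such a group finds a mark with probability $1/(2K-j)\le1/K$.

At most $b/50$ groups receive $K/2$ or more probes. The expected number of marks found in open groups is at most $b/100$. By Markov's inequality, with probability at least $0.9$, at least $b/2$ groups are open at the end.

Condition on such a transcript. The number of marks is then a sum of independent Bernoulli variables with total variance at least $b/9$. By the Berry–Esseen theorem, every interval of length $2\kappa\sqrt b$ has probability $O(\kappa+b^{-1/2})$. This is at most $1/2$ when $\kappa$ is small and $b_0$ is large. The algorithm therefore succeeds with probability at most $0.6<2/3$. ∎
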